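\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\cupl}{\operatorname{cupl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\sl Step #1:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Semi-classical states for nonlinear Choquard equations:
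category estimates and potentials with optimal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$-\e^2\Delta v+V(x)v=\e^{-\alpha}(I_\alpha*F(v))f(v)\quad\hbox{in }\R^N,$$
where $N\ge3$, $\alpha\in(0,N)$, $f=F'$ is a continuous nonlinearity of Berestycki--Lions type, and $V\ge0$ is a continuous potential with a well whose set of minima is $K$. For small $\e$ we find at least $\cat_{K_\delta}(K)$ solutions concentrating in $K$. This replaces the cup-length in a theorem of Cingolani and Tanaka by the Lusternik--Schnirelmann category. No monotonicity or sign condition on $f$ is needed.

The potential may be unbounded, or may decay at infinity. For $f(s)=s^{p-1}$ with $p<2$ we obtain solutions for exactly those power rates of decay which are not excluded by Liouville theorems. We also obtain multi-peak solutions, counted by the category of a product. The proof shows that a localized Pohozaev identity is a natural constraint, although $f$ and $V$ are only continuous.
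\end{abstract}

\section{Introduction}

This paper is about nonnegative solutions of
\begin{equation}\label{eq}
-\e^2\Delta v+V(x)v=\frac1{\e^\alpha}(I_\alpha*F(v))f(v)\quad\hbox{in }\R^N,
\end{equation}
where $N\ge3$, $\alpha\in(0,N)$, $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Riesz potential, $F(s)=\int_0^sf$, and $\e>0$ is small. For $N=3$, $\alpha=2$ and $f(s)=s$ this is the Choquard--Pekar or Schr\"odinger--Newton equation, a model for polarons, plasmas and self-gravitating matter; see the survey \cite{MS3}. One expects a well of $V$ with minimum value $m$ to carry solutions which, after rescaling, are close to a ground state of
\begin{equation}\label{lim}
-\Delta U+mU=(I_\alpha*F(U))f(U),\qquad U\in H^1(\R^N).
\end{equation}

Wei and Winter \cite{WW} constructed such solutions in the physical case by a finite-dimensional reduction. Moroz and Van Schaftingen \cite{MS2} treated $f(s)=s^{p-1}$ with $p\ge2$ and found how fast $V$ may decay at infinity. They left the locally sublinear range $p<2$ as a problem (\cite[Section 6.1]{MS2}, \cite[Problem 3]{MS3}). Yang, Zhang and Zhang \cite{YZZ} obtained single- and multi-peak solutions for general $f$ with $f(s)=o(s)$ at $0$.

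The closest earlier work is that of Cingolani and Tanaka \cite{CT}. They assume that $0<\inf V\le\sup V<\infty$ and that $f$ is a Berestycki--Lions nonlinearity, odd and positive on $(0,\infty)$; this allows $p<2$. They find $\cupl(K)+1$ positive solutions concentrating in the set $K$ of minima of $V$ in a well, where $\cupl$ is the cup-length. Local maxima and saddle points are studied in \cite{CT2}.

Two questions remain. The first concerns the number of solutions. When a monotonicity condition on $f$ makes the Nehari manifold available, one gets the larger bound given by the Lusternik--Schnirelmann category; see \cite{BC,CL} for local equations and \cite{AGSY} for Choquard equations. Without monotonicity, the method of \cite{CJT,CT} gives only the cup-length. Secchi \cite{Se} recently obtained a category bound for $p<2$, but for $\alpha=2$, a pure power, and a $C^1$ potential of small relative oscillation on $\R^N$. The second question is the problem of Moroz and Van Schaftingen for potentials that decay. We know of no earlier result on it when $p<2$. Here we answer both questions.

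Set $p_*=\frac{N+\alpha}N$ and $p^*=\frac{N+\alpha}{N-2}$. Our conditions on $f$ are those of Berestycki--Lions type \cite{BL} under which ground states of \eqref{lim} are found in \cite{MS1}:
\begin{itemize}
\item[(f1)] $f\in C([0,\infty),\R)$;
\item[(f2)] $|sf(s)|\le C(s^{p_*}+s^{p^*})$ for $s\ge0$;
\item[(f3)] $F(s)=o(s^{p_*})$ as $s\to0$, and $F(s)=o(s^{p^*})$ as $s\to\infty$;
\item[(f4)] $F(s_0)\ne0$ for some $s_0>0$.
\end{itemize}
We put $f(s)=0$ for $s<0$. Throughout, $p\ge p_*$ is an exponent such that
\begin{equation}\label{fp}
|f(s)|\le Cs^{p-1}\quad\hbox{for }s\in[0,1].
\end{equation}
This is not a further assumption, since (f2) allows $p=p_*$. A larger $p$ will permit a faster decay of $V$. For $\gamma\in[0,2]$ let
$$p(\gamma)=\min\Big\{2,\frac{2N}{2N-\alpha-\gamma}\Big\},$$
and let
$$p(\infty)=\max\Big\{1+\frac{\alpha+2}{2(N-2)},\,p_1\Big\},\qquad
p_1=\begin{cases}\frac{2N}{2N-\alpha-2}&\hbox{if }\alpha\le N-2,\\[2pt] 1+\frac\alpha{N-2}&\hbox{if }\alpha\ge N-2.\end{cases}$$
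On the potential we assume:
\begin{itemize}
\item[(V1)] $V\in C(\R^N,[0,\infty))$, and one of the following holds:
\begin{itemize}
\item[(a)] $\inf_x(1+|x|)^\gamma V(x)>0$ for some $\gamma\in[0,2]$ such that $p>p(\gamma)$ or $(p,\gamma)=(2,N-\alpha)$;
\item[(b)] $\liminf_{|x|\to\infty}|x|^2V(x)>0$ and $p>p(2)$;
\item[(c)] $p>p(\infty)$.
\end{itemize}
\item[(V2)] There is a bounded open set $\Omega$ with $0<m_0:=\inf_\Omega V<\inf_{\partial\Omega}V$.
\end{itemize}
For $p\ge2$, conditions like (V1) are due to \cite{MS2}. Since $p(0)<p_*$, (V1) holds for every $f$ as soon as $V$ is continuous and $\inf V>0$.

Let $K=\{x\in\Omega;\,V(x)=m_0\}$ and let $K_\delta$ be its open $\delta$-neighborhood. We write $\cat_Y(A)$ for the least number of closed sets, contractible in $Y$, which cover $A$, and $\cat(A)=\cat_A(A)$. By a \emph{solution} of \eqref{eq} we mean a continuous weak solution $v\ge0$, $v\not\equiv0$, with $v\in D^{1,2}(\R^N)$, $\int Vv^2<\infty$ and $F(v)\in L^{2N/(N+\alpha)}(\R^N)$. Our main theorem is the following.

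\begin{theorem}\label{T1}
Assume $N\ge3$, (f1)--(f4) and (V1)--(V2). For every $\delta>0$ there is $\e_\delta>0$ such that for $\e\in(0,\e_\delta)$ equation \eqref{eq} has at least $\cat_{K_\delta}(K)$ solutions, and these concentrate in $K$ as $\e\to0$. They are positive if $f\ge0$, and belong to $H^1(\R^N)$ in cases (a) and (b).
\end{theorem}

Concentration is made precise in Remark \ref{Rconc}. If $K$ is a neighborhood retract, for instance a manifold or a polyhedron, then $\cat_{K_\delta}(K)=\cat(K)$ for small $\delta$. This gives

\begin{corollary}\label{C1}
Assume $N\ge3$, (f1)--(f4) and (V2), with $V$ continuous, $\inf V>0$, and $K$ a neighborhood retract. Then for small $\e$ equation \eqref{eq} has at least $\cat(K)$ solutions in $H^1(\R^N)$ concentrating in $K$.
\end{corollary}

For powers the range in (V1) is sharp. In the next statement $p(\gamma)$ stands for $p(\infty)$ when $\gamma>2$.

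\begin{corollary}\label{C2}
Let $N\ge3$ and $f(s)=s^{p-1}$ with $p_*<p<p^*$, $p\ne2$. Let $V$ be continuous and satisfy (V2) and $c(1+|x|)^{-\gamma}\le V(x)\le C(1+|x|)^{-\gamma}$ for some $\gamma\ge0$.
\begin{itemize}
\item[(i)] If $p>p(\gamma)$, then for small $\e$ equation \eqref{eq} has at least $\cat_{K_\delta}(K)$ positive solutions concentrating in $K$.
\item[(ii)] If $p\le p(\gamma)$, then \eqref{eq} has no solution for any $\e>0$.
\end{itemize}
The same holds for $p=2$ with two exceptions. If $\gamma=N-\alpha\le2$, the conclusion of (i) holds. If $\alpha=N-2$ and $\gamma>2$, we make no claim.
\end{corollary}

\begin{remark}
(i) For small $\delta$ one has $\cat_{K_\delta}(K)\ge\cupl(K)+1$. Indeed, Alexander--Spanier classes on $K$ extend to some $K_\delta$, and a class of positive degree on $K_\delta$ vanishes on each set contractible in $K_\delta$. So Theorem \ref{T1} contains Theorems 1.1 and 1.4 of \cite{CT}.

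(ii) The gain is strict already for $N=3$. If $K\subset\R^3$ is the exterior of a nontrivial knot, then $\cupl(K)+1=2$ over every field. But $\cat(K)=3$, since $\pi_1(K)$ is not free (see \cite{CLOT}). In high dimensions the gain is unbounded. Let $K$ be the $n$-th power of the presentation complex of Higman's group, which is acyclic and aspherical \cite{DV}. Then $\cupl(K)+1=1$, while $\cat(K)\ge n+1$ because $\pi_1(K)$ contains $\mathbb Z^n$ \cite{EG}. Every compact $K$ arises from $V=1+\min\{1,\dist(\cdot,K)\}$.

(iii) The bound cannot in general be raised by one. In the physical case, the solution concentrating at a nondegenerate minimum is unique \cite{LPW}.
\end{remark}

We describe the method. As in \cite{BJ,CT}, we work near the translated ground states. There the energy is unstable under dilations. This direction is kept as an extra parameter in \cite{CJT,CT}, and that is why only cohomology survives in their count. We remove it by a constraint: the derivative of the energy along a dilation, cut off at a fixed distance from the center of mass, must vanish. Pohozaev constraints go back to Shatah \cite{Sh}; see also \cite{JT}.

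The difficulty is to show that the Lagrange multiplier vanishes. Since $V$ is only continuous, a constrained critical point $u$ is not known to lie in $H^2_{loc}$, and the equation cannot be tested with $y\cdot\nabla u$. We split $u$ into an $H^2$ part and a remainder which is small \emph{compared with the multiplier}, and test with the dilation of the first part (Proposition \ref{Pnat}).

For decaying potentials we follow the idea of \cite{DF,MS2} and truncate the nonlinearity outside the well at the height of a supersolution. To remove the truncation when $p<2$, we first prove a uniform decay estimate for the Riesz potential of the solution, starting from an integral inequality of critical Hardy--Littlewood--Sobolev type (Section \ref{S7}).

The argument applies equally to several wells. Assume
\begin{itemize}
\item[(V2$'$)] there are disjoint bounded open sets $\Omega_1,\dots,\Omega_k$ with $0<m_i:=\inf_{\Omega_i}V<\inf_{\partial\Omega_i}V$.
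\end{itemize}
Put $K^i=\{x\in\Omega_i;\,V(x)=m_i\}$, $K=K^1\times\dots\times K^k$ and $K_\delta=K^1_\delta\times\dots\times K^k_\delta$.

\begin{theorem}\label{T2}
Assume $N\ge3$, (f1)--(f4), (V1) and (V2\/$'$). For every $\delta>0$ and all small $\e$, equation \eqref{eq} has at least $\cat_{K_\delta}(K)$ solutions with $k$ peaks, the $i$-th of which concentrates in $K^i$. They are positive if $f\ge0$, and belong to $H^1(\R^N)$ in cases (a) and (b).
\end{theorem}

\begin{remark}\label{Rconc}
Concentration has the following meaning. Let $\e_j\to0$ and let $v_j$ be any of the solutions obtained for $\e=\e_j$. Along a subsequence there are points $x_j^i\to x^i\in K^i$ and ground states $U^i$ of \eqref{lim} with $m=m_i$ such that
$$v_j(\e_j\,\cdot)-\sum_iU^i(\cdot-x_j^i/\e_j)\to0\quad\hbox{in }D^{1,2}(\R^N)\cap L^\infty(\R^N).$$
Moreover $v_j(x)\le C\sum_i(1+|x-x_j^i|/\e_j)^{-\sigma}$, with $\sigma$ as in Lemma \ref{Lbar}.
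\end{remark}

Theorem \ref{T1} is the case $k=1$, so we prove Theorem \ref{T2}. Section \ref{S2} collects some inequalities and constructs the supersolution. Section \ref{S3} treats the limit problem and introduces the localized Pohozaev function. Section \ref{S4} sets up the penalized functional, and Section \ref{S5} shows that the constraint is natural. Critical points are counted in Section \ref{S6}, and the penalization is removed in Section \ref{S7}. Section \ref{S8} discusses the optimality of (V1).

\section{Preliminaries}\label{S2}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$, $B_\rho(z)$ for balls, $B_\rho=B_\rho(0)$, and
$$\jp y=1+|y|,\quad 2^*=\tfrac{2N}{N-2},\quad q=\tfrac{2N}{N+\alpha},\quad q'=\tfrac{2N}{N-\alpha},\quad \cI(a,b)=\int(I_\alpha*a)\,b .$$
Constants $c,C>0$ do not depend on $\e$. With $u(y)=v(\e y)$ and $V_\e(y)=V(\e y)$, equation \eqref{eq} becomes
\begin{equation}\label{res}
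-\Delta u+V_\e u=(I_\alpha*F(u))f(u).
\end{equation}
We work in the Hilbert space
$$H_\e=\Big\{u\in D^{1,2}(\R^N);\ \|u\|_\e^2=\int|\nabla u|^2+V_\e u^2<\infty\Big\}.$$

\begin{proposition}\label{Priesz}
\begin{itemize}
\item[(i)] $\|I_\alpha*a\|_s\le C\|a\|_t$ if $1<t<\frac N\alpha$ and $\frac1s=\frac1t-\frac\alpha N$. In particular $|\cI(a,b)|\le C\|a\|_q\|b\|_q$.
\item[(ii)] $\|I_\alpha*a\|_\infty\le C\|a\|_\infty^{\frac{N-\alpha}{N+\alpha}}\|a\|_q^{\frac{2\alpha}{N+\alpha}}$.
\item[(iii)] $I_\alpha*\jp\cdot^{-b}\le C\jp\cdot^{\alpha-\min\{b,N\}}$ if $b>\alpha$ and $b\ne N$.
\item[(iv)] If $\Gamma$ is the fundamental solution of $-\Delta+m$, $m>0$, then $I_\alpha*\Gamma\le CI_\alpha$.
\end{itemize}
\end{proposition}

Part (i) is the Hardy--Littlewood--Sobolev inequality \cite{LL}. For (ii), split the kernel at a radius and optimize. For (iii) and (iv), split the convolution at $y$ into the regions $|x-y|<|y|/2$ and $|x-y|\ge|y|/2$.

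We also use the mean value inequality: if $u\ge0$ and $-\Delta u\le A$ in $B_\rho(y)$, with $A\ge0$, then
\begin{equation}\label{mv}
u(y)\le C\big(A\rho^2+\rho^{-\frac{N-2}2}\|u\|_{L^{2^*}(B_\rho(y))}\big).
\end{equation}

Our constraint will only be of class $C^1$, so we need the following form of the Lusternik--Schnirelmann theorem.

\begin{proposition}[Szulkin {\cite[Theorem 3.1]{Sz}}]\label{PSz}
Let $\cM$ be a $C^1$ submanifold of a Hilbert space. Let $\widehat J\in C^1(\cM,\R)$ be bounded below, have complete sublevel sets, and satisfy the Palais--Smale condition. If $A\subset\cM$ is compact, then $\widehat J$ has at least $\cat_\cM(A)$ critical points.
\end{proposition}

If $\cM$ is not connected, one applies the theorem on each component. The next lemma is the only place where the alternatives in (V1) are used.

\begin{lemma}\label{Lbar}
There are $\sigma>0$ and $\ell\ge1$ such that
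$$\tau=\min\{N,\sigma p\}-\alpha,\qquad\omega_\e(y)=\e^{-1}+|y|,\qquad\psi_\e(y)=(\ell^2\e^{-2}+|y|^2)^{-\sigma/2}$$
have the following properties for small $\e$.
\begin{itemize}
\item[(i)] $\sigma p>\frac{N+\alpha}2$ and $\tau>\sigma(2-p)$. In cases (a) and (b), also $\sigma>\frac N2$.
\item[(ii)] The operator $v\mapsto\psi_\e^{p-1}v$ is compact from $H_\e$ to $L^q$, and its norm tends to $0$ as $\e\to0$.
\item[(iii)] $I_\alpha*\omega_\e^{-\sigma p}\le C\omega_\e^{-\tau}$.
\item[(iv)] $\omega_\e^{-\tau}\psi_\e^{p-1}\le o(1)\,(-\Delta+V_\e)\psi_\e$ in $\R^N$ as $\e\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\gamma=2$ in cases (b) and (c). We first find $\sigma$ with $\sigma p>\frac{N+\alpha}2$, $\sigma p\ne N$ and
\begin{equation}\label{sig}
\sigma(2p-2)>\alpha+\gamma,\qquad\sigma(2-p)<N-\alpha-\gamma,
\end{equation}
and with $\sigma<N-2$ in case (c). In the borderline case $(p,\gamma)=(2,N-\alpha)$ of (a), the second inequality in \eqref{sig} is replaced by equality.

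Consider (a) and (b). If $p\ge2$, any large $\sigma$ works. If $p<2$, the condition $p>p(\gamma)$ says that $\frac Np<\frac{N-\alpha-\gamma}{2-p}$, and we take $\sigma$ between these numbers. Then $\sigma(2p-2)=\sigma p-\sigma(2-p)>\alpha+\gamma$.

Consider (c), and note that $p(\infty)\ge p(2)$. If $p<2$ and $\frac{N-\alpha-2}{2-p}\le N-2$, we make the same choice. Otherwise \eqref{sig} holds at $\sigma=N-2$ by the definition of $p(\infty)$, and we take $\sigma$ slightly smaller. Then $\sigma p>\sigma+\frac{\alpha+2}2>\frac{N+\alpha}2$.

By \eqref{sig}, $\tau-\sigma(2-p)>\gamma$, with equality and $\gamma>0$ in the borderline case. This proves (i).

Note that $\psi_\e$ is comparable to $\omega_\e^{-\sigma}$. In case (a) we have $V_\e\ge c\e^{-\gamma}\omega_\e^{-\gamma}$. By this, or by Hardy's inequality in the other cases, $\|\omega_\e^{-\gamma/2}v\|_2\le C\|v\|_\e$. The first inequality in \eqref{sig} gives $\|\omega_\e^{\gamma/2}\psi_\e^{p-1}\|_{2N/\alpha}\to0$. H\"older's inequality and Rellich's theorem now give (ii). Part (iii) follows from Proposition \ref{Priesz} (iii) by scaling.

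For (iv) we compute
$$-\Delta\psi_\e=\sigma\,\frac{N\ell^2\e^{-2}+(N-2-\sigma)|y|^2}{(\ell^2\e^{-2}+|y|^2)^2}\,\psi_\e .$$
In case (c) this is at least $c\omega_\e^{-2}\psi_\e$. In case (a), $|\Delta\psi_\e|\le C\e^{2-\gamma}\omega_\e^{-\gamma}\psi_\e$, so $(-\Delta+V_\e)\psi_\e\ge c\e^{-\gamma}\omega_\e^{-\gamma}\psi_\e$. In case (b), let $V\ge c|x|^{-2}$ for $|x|\ge\rho_0$ and take $N\ell^2\ge2\sigma\rho_0^2$. Then $-\Delta\psi_\e\ge c\omega_\e^{-2}\psi_\e$ for $|\e y|\le\rho_0$, and elsewhere $V_\e\ge c\e^{-2}\omega_\e^{-2}$ dominates. Since $\omega_\e^{-\tau}\psi_\e^{p-1}\le C\omega_\e^{-\tau+\sigma(2-p)}\psi_\e$ and $\omega_\e\ge\e^{-1}$, (iv) follows in every case.
\end{proof}

\section{Limit problem}\label{S3}

In this section $m$ is any of $m_1,\dots,m_k$, and all constants are chosen to work for each of them.

\subsection{Ground states}

For $u\in H^1(\R^N)$ let $\cD(u)=\cI(F(u),F(u))$ and
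\begin{align*}
L_m(u)&=\tfrac12\big(\|\nabla u\|_2^2+m\|u\|_2^2-\cD(u)\big),\\
\Pi_m(u)&=\tfrac12\big((N-2)\|\nabla u\|_2^2+Nm\|u\|_2^2-(N+\alpha)\cD(u)\big).
\end{align*}
Let $E(m)$ be the infimum of $L_m$ over its nonzero critical points. Those attaining it are the \emph{ground states}. All critical points are nonnegative, since $f=0$ on $(-\infty,0]$.

We use the following results of Moroz and Van Schaftingen \cite{MS1}, valid under (f1)--(f4):
\begin{itemize}
\item ground states exist and form a set which is compact in $H^1$ up to translations;
\item every critical point satisfies the Pohozaev identity $\Pi_m=0$;
\item $E(m)$ equals the mountain pass value of $L_m$.
\end{itemize}
If $\cD(u)>0$, the dilations $u(\cdot/t)$ give a mountain pass path. Hence
\begin{equation}\label{mp}
E(m)=\min_{\cD(u)>0}\ \max_{t>0}L_m(u(\cdot/t)).
\end{equation}

\begin{lemma}\label{Lpoh}
If $u\ne0$ and $\Pi_m(u)=0$, then $L_m(u)\ge E(m)$, with equality only if $u$ is a ground state.
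\end{lemma}

\begin{proof}
When $\cD(u)>0$, the function
$$t\mapsto2L_m(u(\cdot/t))=t^{N-2}\|\nabla u\|_2^2+t^Nm\|u\|_2^2-t^{N+\alpha}\cD(u)$$
has a single critical point, which is a nondegenerate maximum. It is $t=1$ when $\Pi_m(u)=0$, so \eqref{mp} gives the inequality. The inner maximum in \eqref{mp} is a $C^1$ function of $u$, and its derivative is $L_m'(u)$ at points where $\Pi_m(u)=0$. At a minimizer this derivative vanishes.
\end{proof}

Fix $\zeta\in C^\infty(\R)$ with $\zeta(s)=s$ for $s\le1$, $0\le\zeta'\le1$, and $\zeta'(s)=0$ for $s\ge2$. Put $\zeta_a(s)=a\zeta(s/a)$. For $T\ge s_0$ the functions $F_T=F\circ\zeta_T$ and $f_T=F_T'$ satisfy (f1)--(f4).

\begin{lemma}\label{Ltr}
For large $T$, every ground state $U$ for $F_T$ satisfies $\|U\|_\infty<T$ and is a ground state for $F$.
\end{lemma}

\begin{proof}
Let $E_T$ be the least energy for $F_T$. Bounded functions are dense in $H^1$, so \eqref{mp} gives $\limsup_{T\to\infty}E_T\le E(m)$. The Pohozaev identity gives
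$$(\alpha+2)\|\nabla U\|_2^2+\alpha m\|U\|_2^2=2(N+\alpha)E_T .$$
Hence $\|U\|_{H^1}$ and $\|F_T(U)\|_q$ are bounded independently of large $T$.

Since $F_T$ and $f_T$ are bounded, Proposition \ref{Priesz} (ii) and \eqref{mv} show that $M=\|U\|_\infty$ is finite. By (f3), $\|F_T(U)\|_\infty=o(M^{p^*})$ as $M\to\infty$, uniformly in $T$. So Proposition \ref{Priesz} (ii) and (f2) give
$$-\Delta U\le o\big(M^{\frac{N-\alpha}{N-2}}\big)M^{\frac{\alpha+2}{N-2}}=o\big(M^{\frac{N+2}{N-2}}\big).$$
Now \eqref{mv} with $\rho=\lambda M^{-2/(N-2)}$ gives $M\le\lambda^2o(M)+C\lambda^{-(N-2)/2}M$. Taking $\lambda$ large, we get $M\le M_0$ with $M_0$ independent of $T$.

For large $T,T'>M_0$, a ground state for $F_T$ is therefore a critical point for $F_{T'}$ and for $F$. Hence $E(m)\le E_T=E_{T'}$, and letting $T'\to\infty$ gives $E_T=E(m)$.
\end{proof}

We fix such a $T$ and, \emph{until the end of Section \ref{S7}, write $F,f$ for $F_T,f_T$.} By \eqref{fp},
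\begin{equation}\label{fb}
|f(s)|\le C\min\{1,|s|^{r-1}\},\qquad|F(s)|\le C\min\{1,|s|^r\}\qquad\hbox{for }1<r\le p .
\end{equation}
In particular $u\mapsto F(u)$ is of class $C^1$ from $L^2$ to $L^q$. The ground states are bounded in $W^{2,t}_{loc}$ for all $t<\infty$ and tend to $0$ at infinity.

\subsection{A center of mass}

We use a barycenter of the type introduced in \cite{CP,BW}. Fix an even function $\xi\in C_c^\infty(\R^N)$ with $\xi\ge0$, $\xi\not\equiv0$. By compactness there is $s_1>0$ such that $\max\xi*U\ge2s_1$ for all ground states $U$. On the open set $\{u\in L^{2^*};\,\max\xi*u>s_1\}$ define
$$\beta(u)=\frac{\int y\,(\xi*u-s_1)_+^2\,dy}{\int(\xi*u-s_1)_+^2\,dy}.$$
The map $u\mapsto\xi*u$ is bounded from $L^{2^*}$ to the continuous functions vanishing at infinity. So, locally uniformly in $u$, the integrands are supported in a fixed ball. Thus $\beta$ is of class $C^1$, $\beta(u(\cdot-z))=\beta(u)+z$, and
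$$\beta'(u)v=\int b_uv,\qquad b_u=\frac{2\,\xi*\big[(y-\beta(u))(\xi*u-s_1)_+\big]}{\int(\xi*u-s_1)_+^2}.$$
The set $S_m$ of ground states with $\beta(U)=0$ is compact in $H^1$. Hence there is $\nu_1>0$ such that, on the $\nu_1$-neighborhood of $S_m$ in $L^{2^*}$,
\begin{equation}\label{beta}
\hbox{$\beta$ is defined, and the $b_u$ are uniformly bounded and supported in a fixed ball.}
\end{equation}

\subsection{A localized Pohozaev function}

Fix $X_1\in C_c^\infty(B_2,\R^N)$ with $X_1(y)=y$ on $B_1$. For $R\ge1$ let $X(y)=RX_1(y/R)$ and $X_z=X(\cdot-z)$. Define the symmetric bilinear forms
\begin{align*}
Q_z(u,v)&=\tfrac12\int\big[(\dv X_z)\,{\rm Id}-DX_z-DX_z^T\big]\nabla u\cdot\nabla v,\\
\cB_z(a,b)&=\iint I_\alpha(x-y)\,\kappa_z(x,y)\,a(x)b(y)\,dx\,dy,
\end{align*}
where
$$\kappa_z(x,y)=\dv X_z(x)+\dv X_z(y)-(N-\alpha)\frac{(X_z(x)-X_z(y))\cdot(x-y)}{|x-y|^2}.$$
We write $Q_z(u)=Q_z(u,u)$. The kernel $\kappa_z$ and its $z$-derivatives are bounded, so $\cB_z$ is a bounded form on $L^q$ which depends smoothly on $z$. Also $\kappa_z(x,y)=0$ unless $x$ or $y$ lies in $B_{2R}(z)$. Approximating by compactly supported functions, we see that if $(a_j)$ is precompact in $L^q$ and $|z_j-z_j'|\to\infty$, then
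\begin{equation}\label{far}
\cB_{z_j}(a_j(\cdot-z_j'),\,\cdot\,)\to0,\qquad(\nabla_z\cB)_{z_j}(a_j(\cdot-z_j'),\,\cdot\,)\to0\qquad\hbox{in }(L^q)^*.
\end{equation}

Let $\Theta_t$ be the flow of $X$, and $u^t=u\circ\Theta_{-t}$. We need two identities:
\begin{align}
Q_z(w)&=-\int\nabla w\cdot\nabla(X_z\cdot\nabla w),\label{id1}\\
\tfrac12\cB_z(a,a)&=-\int(I_\alpha*a)\,X_z\cdot\nabla a.\label{id2}
\end{align}
The first holds for $w$ of class $H^2$ near $\overline{B_{2R}(z)}$, by an integration by parts. The second holds for $a\in L^q$ of class $H^1$ near $\overline{B_{2R}(z)}$, because for $z=0$ both sides equal $\frac d{dt}\frac12\cI(a^t,a^t)$ at $t=0$.

The localized Pohozaev function is
$$P_m(z,u)=Q_z(u)-m\int u\,X_z\cdot\nabla u-\tfrac12\cB_z(F(u),F(u)).$$
It is of class $C^1$ on $\R^N\times H^1$, and $P_m(0,u)=\frac d{dt}L_m(u^t)|_{t=0}$. By \eqref{id1} and \eqref{id2},
\begin{equation}\label{Pzero}
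P_m(z,U)=-L_m'(U)[X_z\cdot\nabla U]=0\qquad\hbox{for all }U\in S_m,\ z\in\R^N.
\end{equation}
For $U\in S_m$ put $Z_U=-X\cdot\nabla U$. These functions are bounded in $H_0^1(B_{2R})$.

\begin{lemma}\label{Lloc}
For large $R$ there are $c_0,\nu_0>0$ with the following properties.
\begin{itemize}
\item[(i)] $\partial_uP_m(0,U)[Z_U]\le-c_0$ for all $U\in S_m$.
\item[(ii)] If $\dist_{H^1}(u,S_m)\le\nu_0$, then $L_m(u)\ge E(m)-P_m(0,u)^2/(2c_0)$. If moreover $P_m(0,u)=0$ and $L_m(u)=E(m)$, then $u$ is a ground state.
\end{itemize}
\end{lemma}

\begin{proof}
With $j_t=\det D\Theta_t$, a change of variables gives
\begin{gather*}
\|\nabla u^t\|_2^2=\int|(D\Theta_t)^{-T}\nabla u|^2j_t,\qquad\|u^t\|_2^2=\int u^2j_t,\\
\cD(u^t)=\iint I_\alpha(\Theta_tx-\Theta_ty)\,j_t(x)j_t(y)\,F(u(x))F(u(y))\,dx\,dy.
\end{gather*}
Let $|t|\le1$. By scaling, each $t$-derivative of the coefficients is bounded uniformly in $R$; in the last integral the bound is $CI_\alpha(x-y)$. So the $t$-derivatives of $L_m(u^t)$ and $\Pi_m(u^t)$ exist and are continuous in $(t,u)$.

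On $B_{R/e}$ we have $\Theta_ty=e^ty$. Hence, as $R\to\infty$, these derivatives converge to the ones for the dilation $u(e^{-t}\cdot)$, uniformly on the compact set $S_m$. Using $\Pi_m(U)=0$, we find that $\frac{d^2}{dt^2}L_m(U^t)$ and $\frac d{dt}\Pi_m(U^t)$ at $t=0$ both tend to
$$-\tfrac12\big[(N-2)(\alpha+2)\|\nabla U\|_2^2+N\alpha m\|U\|_2^2\big].$$
Fix $R$ so large that both are negative on $S_m$. By compactness there are $c_0,t_0,\nu_0>0$ such that
$$\frac{d^2}{dt^2}L_m(u^t)\le-c_0,\quad\frac d{dt}\Pi_m(u^t)\le-c_0\qquad\hbox{for }|t|\le t_0,\ \dist_{H^1}(u,S_m)\le\nu_0 .$$

Since $P_m(0,U^t)=\frac d{dt}L_m(U^t)$, and $t\mapsto U^t$ is differentiable in $H^1$ at $0$ with derivative $Z_U$, we get (i).

For $U\in S_m$ we have $\pm\Pi_m(U^{\mp t_0})\ge c_0t_0$. After decreasing $\nu_0$, each $u$ as in (ii) is nonzero and satisfies $\Pi_m(u^t)=0$ for some $|t|\le t_0$. By Lemma \ref{Lpoh},
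$$E(m)\le L_m(u^t)\le L_m(u)+tP_m(0,u)-\tfrac12c_0t^2 .$$
This gives the inequality in (ii). In the case of equality described there, $t=0$ and Lemma \ref{Lpoh} applies to $u$.
\end{proof}

From now on $R$ is fixed.

\section{A penalized functional}\label{S4}

Each $K^i$ is a compact subset of $\Omega_i$. Let $d>0$ be so small that $\overline{K^i_{4d}}\subset\Omega_i$, and put
$$\Lambda_\e^i=\e^{-1}K^i_{3d},\qquad\Lambda_\e=\bigcup_i\Lambda^i_\e .$$
We define
$$G_\e(y,s)=\begin{cases}F(s)&\hbox{for }y\in\Lambda_\e,\\ F(\zeta_{\psi_\e(y)}(s))&\hbox{for }y\notin\Lambda_\e,\end{cases}\qquad g_\e=\partial_sG_\e,\qquad\cG_\e(u)=G_\e(\cdot,u).$$
The bounds \eqref{fb} hold for $g_\e$ and $G_\e$. In addition,
\begin{gather}
|g_\e|\le C\psi_\e^{p-1},\quad|G_\e|\le C\psi_\e^p\qquad\hbox{outside }\Lambda_\e,\label{out}\\
\|\cG_\e(u)\|_{L^q(A)}\le C\|u\|_{L^2(A)}^{p_*}\qquad\hbox{for }A\subset\Lambda_\e .\label{in}
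\end{gather}
Note that $\|\psi_\e^p\|_q\to0$ by Lemma \ref{Lbar} (i), and that $V_\e\ge\min m_i$ on $\Lambda_\e$. By Lemma \ref{Lbar} (ii) and dominated convergence, $\cG_\e:H_\e\to L^q$ is of class $C^1$. With Rellich's theorem on $\Lambda_\e$, we also get for fixed $\e$:
\begin{equation}\label{wk}
u_n\wto u\hbox{ in }H_\e\quad\Longrightarrow\quad\cG_\e(u_n)\to\cG_\e(u),\quad g_\e(\cdot,u_n)(u_n-u)\to0\quad\hbox{in }L^q.
\end{equation}
The penalized functional is
$$J_\e(u)=\tfrac12\|u\|_\e^2-\tfrac12\cI(\cG_\e(u),\cG_\e(u))\in C^1(H_\e,\R).$$
We have $J_\e'(u)v=\int\nabla u\cdot\nabla v+n_\e(u)v$, where
$$n_\e(u)=V_\e u-(I_\alpha*\cG_\e(u))\,g_\e(\cdot,u).$$

Let $S=S_{m_1}\times\dots\times S_{m_k}$ and $E=\sum_iE(m_i)$. Choose $\chi^i\in C_c^\infty(K^i_{3d},[0,1])$ with $\chi^i=1$ on $K^i_{2d}$. For $z\in(\R^N)^k$ and $w\in H^1(\R^N)^k$ put
$$W_\e(z,w)(y)=\sum_i\chi^i(\e y)\,w^i(y-z^i).$$
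Let $\beta^i_\e(u)=\beta(1_{\Lambda^i_\e}u)$ and $\beta_\e=(\beta_\e^1,\dots,\beta_\e^k)$. For $\nu>0$ let $N_\e$ be the set of $u\in H_\e$ such that $\beta_\e(u)$ is defined and
$$\e\beta_\e(u)\in K_d,\qquad\|u-W_\e(\beta_\e(u),U)\|_\e<\nu\quad\hbox{for some }U\in S .$$
This set is open and bounded. For $u\in N_\e$, the function $(1_{\Lambda_\e^i}u)(\cdot+\beta^i_\e(u))$ is within $C\nu+o(1)$ of $S_{m_i}$ in $L^{2^*}$. So for small $\nu$ and $\e$, $\beta_\e$ is of class $C^1$ near $\overline{N_\e}$, with the uniform bounds given by \eqref{beta}.

The constraints are
$$P^i_\e(u)=\widetilde P_\e(\beta^i_\e(u),u),\qquad
\widetilde P_\e(z,u)=Q_z(u)-\int V_\e u\,X_z\cdot\nabla u-\tfrac12\cB_z(\cG_\e(u),\cG_\e(u)).$$
They are of class $C^1$ near $\overline{N_\e}$. With $z=\beta^i_\e(u)$,
\begin{equation}\label{dP}
\begin{split}
(P^i_\e)'(u)v={}&2Q_z(u,v)-\int V_\e\,(v\,X_z\cdot\nabla u+u\,X_z\cdot\nabla v)\\
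&-\cB_z(\cG_\e(u),g_\e(\cdot,u)v)+\nabla_z\widetilde P_\e(z,u)\cdot(\beta^i_\e)'(u)v .
\end{split}
\end{equation}
For small $\e$ we have $B_{4R}(z)\subset\Lambda_\e$, so \eqref{id2} gives
\begin{equation}\label{Palt}
P^i_\e(u)=Q_z(u)-\int n_\e(u)\,X_z\cdot\nabla u .
\end{equation}

For sequences $\e_j\to0$ and $u_j\in\overline{N_{\e_j}}$ we write $z_j=\beta_{\e_j}(u_j)$, and we replace the index $\e_j$ by $j$.

\begin{lemma}\label{Lsplit}
Let $\e_j\to0$ and $u_j\in\overline{N_j}$. Along a subsequence,
$$\e_jz_j\to x\in\overline{K_d},\qquad u_j(\cdot+z^i_j)\wto u^i\hbox{ in }H^1_{loc},\qquad\|u_j-W_j(z_j,u)\|_j^2\to b,$$
where $u=(u^1,\dots,u^k)$, $\dist_{H^1}(u^i,S_{m_i})\le C\nu$ and $b\le C\nu^2$. Moreover
\begin{align}
&\Big\|\cG_j(u_j)-\sum_iF(u^i)(\cdot-z_j^i)\Big\|_q\le Cb^{p_*/2}+o(1),\label{sp1}\\
&J_j(u_j)=\sum_iL_{V(x^i)}(u^i)+\tfrac b2+O(b^{p_*})+o(1),\label{sp2}\\
&P_j^i(u_j)=P_{V(x^i)}(0,u^i)+O(b)+o(1).\label{sp3}
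\end{align}
The constants do not depend on $d$ and $\nu$.
\end{lemma}

\begin{proof}
Choose $U_j\in S$ with $\|u_j-W_j(z_j,U_j)\|_j\le\nu$. We may assume $U_j\to U$ in $S$ and $\e_jz_j\to x$. On each ball $B_\rho(z^i_j)$, for large $j$, we have $V_j\ge m_i$ and $W_j(z_j,U_j)=U^i_j(\cdot-z^i_j)$. So the weak limits exist and $\|u^i-U^i\|_{H^1}\le C\nu$. For fixed $w\in H^1(\R^N)^k$,
$$\|W_j(z_j,w)\|_j^2\to\sum_i\big(\|\nabla w^i\|_2^2+V(x^i)\|w^i\|_2^2\big).$$
This gives $b\le C\nu^2$. The functions $v_j=u_j-W_j(z_j,u)$ satisfy $v_j(\cdot+z_j^i)\wto0$ in $H^1_{loc}$. Approximating $u^i$ by test functions, we see that $v_j$ and $W_j(z_j,u)$ are asymptotically orthogonal. Hence
$$\|u_j\|_j^2\to\sum_i\big(\|\nabla u^i\|_2^2+V(x^i)\|u^i\|_2^2\big)+b .$$

Let $r_j$ be the function inside the norm in \eqref{sp1}. By Rellich's theorem, $r_j\to0$ in $L^q(B_\rho(z^i_j))$ for every $\rho$. By \eqref{out}, $r_j\to0$ in $L^q(\R^N\setminus\Lambda_j)$. On the remaining set, \eqref{in} bounds the upper limit of its norm by $Cb^{p_*/2}$ plus a term which vanishes as $\rho\to\infty$. This proves \eqref{sp1}, and shows that $r_j(\cdot+z^i_j)\wto0$ in $L^q$.

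Now expand $\cI$ and $\cB_{z^i_j}$ along $\cG_j(u_j)=\sum_lF(u^l)(\cdot-z^l_j)+r_j$. The mixed terms tend to $0$ by weak convergence and \eqref{far}. In $\cB_{z_j^i}$, so do all terms involving $u^l$ with $l\ne i$. The terms quadratic in $r_j$ are $O(b^{p_*})+o(1)$. This gives \eqref{sp2}. For \eqref{sp3} we also use
\begin{gather*}
Q_{z^i_j}(u_j)=Q_0(u^i)+Q_{z^i_j}(v_j)+o(1),\qquad|Q_{z_j^i}(v_j)|\le C\|v_j\|_j^2,\\
\int V_ju_j\,X_{z^i_j}\cdot\nabla u_j\to V(x^i)\int u^i\,X\cdot\nabla u^i .\qedhere
\end{gather*}
\end{proof}

We say that $(u_j)$ \emph{concentrates with profile} $U\in S$ if $\e_jz_j$ converges to a point of $K$ and $\|u_j-W_j(z_j,U)\|_j\to0$.

\begin{lemma}\label{Lconc}
Let $(u_j)$ concentrate with profile $U$. Then $J_j(u_j)\to E$ and $P^i_j(u_j)\to0$. If $Z_j\wto Z$ in $H_0^1(B_{4R})$, then for all $i,l$,
$$J_j'(u_j)[Z_j(\cdot-z^l_j)]\to0,\qquad(P^i_j)'(u_j)[Z_j(\cdot-z^l_j)]\to\delta_{il}\,\partial_uP_{m_i}(0,U^i)[Z].$$
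\end{lemma}

\begin{proof}
The first claims are Lemma \ref{Lsplit} with $b=0$, together with \eqref{Pzero}. Next, $u_j(\cdot+z_j^l)\to U^l$ strongly in $H^1_{loc}$, and $V_j(\cdot+z^l_j)\to m_l$ locally uniformly. Also $f(u_j(\cdot+z^l_j))Z_j\to f(U^l)Z$ in $L^q$. With \eqref{sp1}, the first limit is therefore $L_{m_l}'(U^l)Z=0$.

For the second limit, pass to the limit in \eqref{dP} using \eqref{sp1} and \eqref{far}. The last term of \eqref{dP} tends to $0$, because $\nabla_z\widetilde P_j(z^i_j,u_j)\to\nabla_zP_{m_i}(0,U^i)=0$ by \eqref{Pzero}.
\end{proof}

\section{A natural constraint}\label{S5}

We first show that low energy forces concentration on the constraint.

\begin{proposition}\label{Pgap}
If $d$ and $\nu$ are small enough, the following holds. Let $\e_j\to0$ and $u_j\in\overline{N_j}$ satisfy $P^i_j(u_j)=0$ for all $i$ and $\limsup J_j(u_j)\le E$. Then a subsequence of $(u_j)$ concentrates.
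\end{proposition}

\begin{proof}
Apply Lemma \ref{Lsplit} and put $e=b+\sum_i(V(x^i)-m_i)$. All its terms are nonnegative, and $e$ is as small as we wish if $d$ and $\nu$ are small. By \eqref{sp3}, $|P_{m_i}(0,u^i)|\le Ce$. So Lemma \ref{Lloc} (ii) gives $L_{m_i}(u^i)\ge E(m_i)-Ce^2$. Since $p_*>1$ and $\|u^i\|_2\ge c$, \eqref{sp2} yields
$$E\ge\sum_iL_{m_i}(u^i)+ce\ge E-Ce^2+ce .$$
Hence $e=0$ when $d$ and $\nu$ are small. Thus $x\in K$, $b=0$, $P_{m_i}(0,u^i)=0$ and $L_{m_i}(u^i)=E(m_i)$. By Lemma \ref{Lloc} (ii), $u^i$ is a ground state. Finally $(1_{\Lambda^i_j}u_j)(\cdot+z_j^i)\to u^i$ in $L^{2^*}$, so $\beta(u^i)=0$.
\end{proof}

We fix such $d$ and $\nu$. Since $\cat_{K_\delta}(K)$ does not decrease when $\delta$ decreases, we may assume $\delta<d$. For $\eta>0$ let
$$\cM_\e^\eta=\{u\in N_\e;\ P^1_\e(u)=\dots=P_\e^k(u)=0,\ J_\e(u)<E+\eta\}.$$
By Proposition \ref{Pgap},
\begin{equation}\label{seq}
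\hbox{if $\e_j,\eta_j\to0$ and $u_j\in\overline{\cM_{\e_j}^{\eta_j}}$, then a subsequence of $(u_j)$ concentrates.}
\end{equation}
For $\mu\in\R^k$ we write $\mu\cdot P_\e'=\sum_i\mu^i(P^i_\e)'$.

\begin{proposition}\label{Pman}
For all small $\e$ and $\eta$:
\begin{itemize}
\item[(i)] the closure of $\cM_\e^\eta$ lies in $N_\e$, and $\e\beta_\e(\cM_\e^\eta)\subset K_\delta$;
\item[(ii)] $\cM_\e^\eta$ is a $C^1$ submanifold of $H_\e$ of codimension $k$;
\item[(iii)] the restriction of $J_\e$ to $\cM^\eta_\e$ satisfies the Palais--Smale condition at all levels below $E+\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{seq}. We claim that there is $C_1$ such that, given $\lambda>0$, for all small $\e$ and $\eta$,
\begin{equation}\label{mult}
|\mu|\le C_1\|J_\e'(u)-\mu\cdot P_\e'(u)\|_{H_\e^*}+\lambda\qquad\hbox{for all }u\in\cM^\eta_\e,\ \mu\in\R^k .
\end{equation}
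Indeed, let $(u_j)$ concentrate with profile $U$, and test with $Z_{U^l}(\cdot-z^l_j)$ for $l=1,\dots,k$. Lemmas \ref{Lconc} and \ref{Lloc} (i) give
$$(c_0-o(1))|\mu|\le C\|J_j'(u_j)-\mu\cdot P_j'(u_j)\|+o(1)$$
uniformly in $\mu$, with $C$ independent of $U$. So \eqref{mult} follows from \eqref{seq} by contradiction. Letting $|\mu|\to\infty$ in \eqref{mult} shows that the $(P^i_\e)'(u)$ are linearly independent. This is (ii).

For (iii), fix $\e$ and let $(u_n)$ be a Palais--Smale sequence. Then $J_\e'(u_n)-\mu_n\cdot P_\e'(u_n)\to0$ for some $\mu_n$, and $\limsup|\mu_n|\le\lambda$ by \eqref{mult}. We may assume that $u_n\wto u$ and that $\beta_\e(u_n)$ converges. Put $v_n=u_n-u$. By \eqref{wk}, \eqref{dP}, \eqref{beta} and Rellich's theorem,
$$J_\e'(u_n)v_n=\|v_n\|_\e^2+o(1),\qquad(P^i_\e)'(u_n)v_n=2Q_{\beta^i_\e(u_n)}(v_n)+o(1).$$
Hence $\|v_n\|_\e^2\le C\lambda\|v_n\|_\e^2+o(1)$, where $C$ depends only on $X$ and $k$. If $\lambda$ was chosen with $C\lambda<1$, then $u_n\to u$. By (i), $u\in\cM^\eta_\e$.
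\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{Pnat}
For all small $\e$ and $\eta$, every critical point of the restriction of $J_\e$ to $\cM^\eta_\e$ is a critical point of $J_\e$.
\end{proposition}

\begin{proof}
Otherwise there are $\e_j,\eta_j\to0$, $u_j\in\cM^{\eta_j}_{\e_j}$ and $\mu_j\ne0$ with
\begin{equation}\label{lag}
J_j'(u_j)=\mu_j\cdot P_j'(u_j).
\end{equation}
We may assume that $(u_j)$ concentrates with profile $U$. By \eqref{mult}, $\mu_j\to0$. Fix $l$, and translate the variable $y$ so that $z^l_j=0$.

\step1 \emph{We can write $u_j=w_j+r_j$ in $B_{4R}$, with $w_j$ bounded in $H^2(B_{3R})$ and $\|r_j\|_{H^1}=o(|\mu_j|)$.}

Test \eqref{lag} with $v\in H^1_0(B_{4R})$. By \eqref{dP},
\begin{equation}\label{loc}
\int\nabla u_j\cdot\nabla v-2\mu_j^lQ_0(u_j,v)=-\mu^l_j\int(V_j-m_l)\,u_j\,X\cdot\nabla v+\int h_jv,
\end{equation}
where $h_j$ is bounded in $L^2(B_{4R})$. To see this, note that $f$ is bounded, and that $I_\alpha*|\cG_j(u_j)|$ is bounded by Proposition \ref{Priesz} (ii). The terms containing $(\beta^i_j)'$ are controlled by \eqref{beta}. The term $-\mu_j^lm_l\int u_jX\cdot\nabla v$ has been integrated by parts and included in $h_j$.

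The left side of \eqref{loc} is the form of an elliptic operator whose coefficients tend to the identity in $C^1$. Let $r_j\in H_0^1(B_{4R})$ solve the equation for this operator with only the first term on the right of \eqref{loc}. Then
$$\|r_j\|_{H^1}\le C|\mu_j|\,\|V_j-m_l\|_{L^\infty(B_{2R})}=o(|\mu_j|).$$
The function $w_j=u_j-r_j$ solves the equation with right side $h_j$. Interior regularity bounds it in $H^2(B_{3R})$.

\step2 \emph{The functions $Z_j=-X\cdot\nabla w_j$ satisfy $J_j'(u_j)Z_j=o(|\mu_j|)$.}

They are bounded in $H^1_0(B_{2R})$, and $n_j(u_j)$ is bounded in $L^2(B_{2R})$. By \eqref{id1} and \eqref{Palt},
\begin{align*}
J_j'(u_j)Z_j&=Q_0(w_j)+\int\nabla r_j\cdot\nabla Z_j-\int n_j(u_j)\,X\cdot\nabla u_j+\int n_j(u_j)\,X\cdot\nabla r_j\\
&=P^l_j(u_j)+Q_0(w_j)-Q_0(u_j)+O(\|r_j\|_{H^1})\\
&=O(\|r_j\|_{H^1}).
\end{align*}

\step3 \emph{Conclusion.}

Since $w_j\to U^l$ in $H^1(B_{4R})$, we have $Z_j\wto Z_{U^l}$. Test \eqref{lag} with $Z_j$ and use Lemma \ref{Lconc} and Step 2:
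$$\mu_j^l\,\partial_uP_{m_l}(0,U^l)[Z_{U^l}]=o(|\mu_j|).$$
This holds for every $l$. By Lemma \ref{Lloc} (i), $|\mu_j|=o(|\mu_j|)$, which contradicts $\mu_j\ne0$.
\end{proof}

\section{Two maps and the number of critical points}\label{S6}

We now compare $\cM_\e^\eta$ with $K$ by means of two maps, following \cite{BC,CL}. One of them is $\Psi_\e=\e\beta_\e:\cM^\eta_\e\to K_\delta$. The other is given by the next lemma.

\begin{lemma}\label{Lphi}
For small $\e$ there are $\eta_\e>0$ and a continuous map $\Phi_\e:K\to\cM_\e^{\eta_\e}$ such that $\eta_\e\to0$ and $\max_{x\in K}|\Psi_\e(\Phi_\e(x))-x|\to0$ as $\e\to0$.
\end{lemma}

\begin{proof}
Fix $U\in S$. For $x\in K$ and $t\in\R^k$ put
$$u_\e(x,t)=W_\e(x/\e,U)+\sum_lt_l\,Z_{U^l}(\cdot-x^l/\e).$$
Let $\e_j\to0$, $x_j\to x$ in $K$, and $t_j\to0$. By the continuity and equivariance of $\beta$, we have $\beta_j(u_j(x_j,t_j))-x_j/\e_j\to0$. So $u_j(x_j,t_j)$ lies in $N_j$ for large $j$ and concentrates with profile $U$.

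Put $\pi_\e(x,t)=(P_\e^i(u_\e(x,t)))_{i=1}^k$. By Lemma \ref{Lconc}, as $(\e,t)\to0$ and uniformly in $x\in K$,
$$J_\e(u_\e(x,t))\to E,\qquad\pi_\e(x,t)\to0,\qquad\partial_t\pi_\e(x,t)\to A.$$
Here $A$ is the invertible diagonal matrix with entries $\partial_uP_{m_i}(0,U^i)[Z_{U^i}]$. Let $\rho_\e=\e+2\max_x|A^{-1}\pi_\e(x,0)|$, which tends to $0$. For small $\e$, the map $t\mapsto t-A^{-1}\pi_\e(x,t)$ is a $\frac12$-contraction of $\{|t|\le\rho_\e\}$ into itself. Its fixed point $t_\e(x)$ is continuous in $x$. We set
$$\Phi_\e(x)=u_\e(x,t_\e(x)),\qquad\eta_\e=\e+\max_K|J_\e\circ\Phi_\e-E|.\qedhere$$
\end{proof}

\begin{proposition}\label{Pcount}
For small $\e$, $J_\e$ has at least $\cat_{K_\delta}(K)$ critical points in $\cM_\e^{\eta_\e}$.
\end{proposition}

\begin{proof}
Write $\cM=\cM_\e^{\eta_\e}$. By Lemma \ref{Lphi}, $\Psi_\e\circ\Phi_\e$ is linearly homotopic in $K_\delta$ to the inclusion of $K$. If $A\subset\cM$ is closed and contractible in $\cM$, then $\Phi_\e^{-1}(A)$ is therefore closed and contractible in $K_\delta$. Hence $\cat_\cM(\Phi_\e(K))\ge\cat_{K_\delta}(K)$.

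Consider $\widehat J=(E+\eta_\e-J_\e)^{-1}$ on $\cM$. It is bounded below by a positive constant and has the same critical points as $J_\e|_\cM$. By Proposition \ref{Pman}, its sublevel sets are closed in $H_\e$, hence complete, and it satisfies the Palais--Smale condition. Now apply Propositions \ref{PSz} and \ref{Pnat}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S7}

It remains to show that the critical points of Proposition \ref{Pcount} are not affected by the two truncations. Let $\e_j\to0$ and let $u_j$ be any such critical points. By \eqref{seq} we may assume that they concentrate with profile $U$. It suffices to prove the assertions for large $j$ along every such sequence.

We drop the index $j$, and set
$$\phi=I_\alpha*|\cG_\e(u)|,\qquad w(y)=1+\min_i|y-z^i|,\qquad\theta=\frac{N+\alpha}{N-\alpha}.$$
We have $w\le C\omega_\e$ in $\R^N$, and $w\ge c\,\omega_\e$ outside $\Lambda_\e$. Testing the equation with $\min\{u,0\}$ shows that $u\ge0$, and
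\begin{equation}\label{sub}
-\Delta u+V_\e u\le\phi\,|g_\e(\cdot,u)| .
\end{equation}
By Proposition \ref{Priesz} and \eqref{sp1}, $\phi$ is uniformly bounded and
\begin{equation}\label{tail}
\lim_{\rho\to\infty}\limsup_{j\to\infty}\|\phi\|_{L^{q'}(\{w>\rho\})}=0 .
\end{equation}

\step1 \emph{$\|u-\sum_iU^i(\cdot-z^i)\|_\infty\to0$, and each $u$ is continuous and vanishes at infinity.}

We have $-\Delta u\le C$, and $u-\sum_iU^i(\cdot-z^i)\to0$ in $L^{2^*}$. By \eqref{mv} with a small radius, $u$ is uniformly bounded and vanishes at infinity. It is also uniformly small on $\{w>\rho\}$ when $\rho$ and $j$ are large. Local $W^{2,t}$ estimates give continuity, and uniform convergence on $\{w\le\rho\}$. In particular $u<T$ for large $j$, by Lemma \ref{Ltr}.

\step2 \emph{Let $\Gamma$ be the fundamental solution of $-\Delta+\frac m2$, where $m=\min m_i$. If $1<r<2$ and $r\le p$, then}
\begin{equation}\label{pt}
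u\le C\,\Gamma*\phi^{\frac1{2-r}}+Ce^{-c/\e}\qquad\hbox{in }\overline{\Lambda_\e}.
\end{equation}

Let $y_0\in\overline{\Lambda_\e}$. In $B_{d/\e}(y_0)$ we have $V_\e\ge m$. By \eqref{sub}, \eqref{fb} and Young's inequality,
$$-\Delta u+mu\le C\phi u^{r-1}\le\tfrac m2u+C\phi^{\frac1{2-r}}$$
in this ball. So $u-C\Gamma*\phi^{1/(2-r)}$ is a subsolution of $-\Delta+\frac m2$ there, and it is bounded above uniformly. Comparison with a multiple of $\sum_{n=1}^N\cosh\big(\sqrt{m/2}\,(y-y_0)_n\big)$ gives \eqref{pt} at $y_0$.

\step3 \emph{An integral inequality:}
\begin{equation}\label{ii}
\phi\le C\,I_\alpha*\phi^\theta+Cw^{-\tau}\qquad\hbox{in }\R^N.
\end{equation}

Take $r=p_*$ in \eqref{pt}, and note that $\frac{p_*}{2-p_*}=\theta$. Jensen's inequality, \eqref{fb} and \eqref{out} give
$$|\cG_\e(u)|\le C\,\Gamma*\phi^\theta+C\omega_\e^{-\sigma p}\qquad\hbox{in }\R^N .$$
Now use Proposition \ref{Priesz} (iv) and Lemma \ref{Lbar} (iii). Since $\Lambda_\e$ is bounded, \eqref{out} also shows that $\sup w^\tau\phi<\infty$ for each $j$.

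\step4 \emph{$\phi\le Cw^{-\tau}$ for large $j$.}

Recall that $\frac{N-\alpha}2<\tau\le N-\alpha$. If $\tau<N-\alpha$, put $\tau'=\tau$. Otherwise choose $\tau'\in(N/\theta,N-\alpha)$. In both cases $\frac{N-\alpha}2<\tau'<N-\alpha$. For $\rho>1$ let $a=\phi^{\theta-1}1_{\{w>\rho\}}$. By \eqref{ii},
\begin{equation}\label{lin}
\phi\le C\,I_\alpha*(a\phi)+C_\rho w^{-\tau'},
\end{equation}
where the first constant does not depend on $\rho$. Since $(\theta-1)\frac N\alpha=q'$, \eqref{tail} shows that $\|a\|_{N/\alpha}$ is small when $\rho$ and $j$ are large.

Fix $s\in(N/\tau',q')$. Then $\phi\in L^s$ by Step 3, and Proposition \ref{Priesz} (i) gives
$$\|I_\alpha*(a\phi)\|_s\le C\|a\|_{N/\alpha}\|\phi\|_s .$$
So \eqref{lin}, with one large $\rho$, bounds $\|\phi\|_s$ uniformly. By interpolation, \eqref{tail} then holds with $q'$ replaced by any exponent in $(s,\infty)$. Thus, for large $\rho$ and $j$, $a$ is small in $L^t$ for some $t<N/\alpha$ and for some $t>N/\alpha$. It follows that $\|I_\alpha*a\|_\infty$ is small.

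We claim that
\begin{equation}\label{wt}
I_\alpha*(a\jp\cdot^{-\tau'})(y)\le C\big(\|I_\alpha*a\|_\infty+\|a\|_{N/\alpha}\big)\jp y^{-\tau'}.
\end{equation}
This is clear for $|y|\le1$, and for the part of the integral where $|x|\ge|y|/2$. By H\"older's inequality the remaining part is at most
$$C|y|^{\alpha-N}\|a\|_{N/\alpha}\big\||x|^{-\tau'}\big\|_{L^{N/(N-\alpha)}(B_{|y|/2})}\le C\|a\|_{N/\alpha}|y|^{-\tau'}.$$

Apply \eqref{wt} with center $z^i$ and sum over $i$. For large $\rho$ and $j$, \eqref{lin} shows that the finite number $M=\sup w^{\tau'}\phi$ satisfies $M\le\frac12M+C_\rho$. Hence $\phi\le Cw^{-\tau'}$. If $\tau'<\tau$, then $\tau'\theta>N$, and \eqref{ii} with Proposition \ref{Priesz} (iii) improves this to $\phi\le Cw^{-\tau}$.

\step5 \emph{$u\le\psi_\e$ outside $\Lambda_\e$ for large $j$.}

By Lemma \ref{Lbar} (i) we can choose $r$ in Step 2 so that $\sigma'=\frac\tau{2-r}>\sigma$: take $r=p$ if $p<2$, and $r$ close to $2$ otherwise. Since $\Gamma$ decays exponentially, \eqref{pt} and Step 4 give
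\begin{equation}\label{dec}
u\le Cw^{-\sigma'}\qquad\hbox{in }\overline{\Lambda_\e}.
\end{equation}
In particular $u\le C\e^{\sigma'}<\psi_\e$ on $\partial\Lambda_\e$. Outside $\overline{\Lambda_\e}$, \eqref{sub}, \eqref{out}, Step 4 and Lemma \ref{Lbar} (iv) give
$$(-\Delta+V_\e)u\le C\omega_\e^{-\tau}\psi_\e^{p-1}\le(-\Delta+V_\e)\psi_\e .$$
Both $u$ and $\psi_\e$ vanish at infinity and $V_\e\ge0$, so the maximum principle proves Step 5.

\smallskip
By Steps 1 and 5, $\cG_\e(u)=F(u)$ and $g_\e(\cdot,u)=f(u)$ for the original $F$ and $f$. So $u$ solves \eqref{res}, and $v(x)=u(x/\e)$ solves \eqref{eq}. The statements of Remark \ref{Rconc}, with $x^i_j=\e_jz^i_j$, follow from the concentration of $(u_j)$, Lemma \ref{Ltr}, Steps 1 and 5, and \eqref{dec}. In cases (a) and (b) we have $\sigma>N/2$, so $v\in H^1(\R^N)$. If $f\ge0$, then $-\Delta u+V_\e u\ge0$, and the strong maximum principle gives $u>0$. This proves Theorem \ref{T2}, and with it Theorem \ref{T1} and Corollary \ref{C1}. \qed

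\section{Optimality of the decay condition}\label{S8}

Corollary \ref{C2} follows from Theorem \ref{T1} and the next proposition. The proposition is due to Moroz and Van Schaftingen \cite{MS0}. We recall their short argument for (i), since it also gives Remark \ref{Rzero}.

\begin{proposition}
Let $f(s)=s^{p-1}$ with $p>1$, and let $0\le V\le C\jp x^{-\gamma}$. Suppose that \eqref{eq} has a solution $v$ for some $\e>0$.
\begin{itemize}
\item[(i)] If $0\le\gamma\le2$, then $p>p(\gamma)$ or $(p,\gamma)=(2,N-\alpha)$.
\item[(ii)] If $\gamma>2$, then $p>p(\infty)$ or $(p,\alpha)=(2,N-2)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We may assume $p\le2$. The solution is positive. Let $\varphi\in C_c^\infty$ be equal to $1$ on a set $A$ of positive measure. Testing the equation with $\varphi^2/v$ and using H\"older's inequality, we get
\begin{equation}\label{aap}
\begin{split}
\int\e^2|\nabla\varphi|^2+V\varphi^2&\ge\frac{\e^{-\alpha}}p\int_A(I_\alpha*v^p)\,v^{p-2}\\
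&\ge\frac{\e^{-\alpha}}p\,\inf_A(I_\alpha*v^p)\;|A|^{\frac2p}\Big(\int_Av^p\Big)^{-\frac{2-p}p}.
\end{split}
\end{equation}
Take $A=B_{2\rho}\setminus B_\rho$ with $\rho\ge1$, and let $\varphi$ be a rescaled cut-off function supported in $B_{4\rho}\setminus B_{\rho/2}$. Then
$$\int_{B_{2\rho}}v^p\le C_\e\,\rho^{2N-\alpha-\gamma-\frac{2N}p}\Big(\int_Av^p\Big)^{\frac{2-p}p}.$$
If $p=2$, letting $\rho\to\infty$ gives $\gamma\le N-\alpha$. If $p<2$ and $p\le p(\gamma)$, the exponent of $\rho$ is nonpositive. As $\frac{2-p}p<1$, it follows first that $v\in L^p$, and then that the right side tends to $0$. This is impossible.

(ii) A multiple of $v$ is a positive solution of $-\Delta v+\lambda|x|^{-\gamma}v\ge(I_\alpha*v^p)v^{p-1}$ outside a ball, for some $\lambda>0$. By \cite[Theorem 1 and Section 2.3]{MS0}, this requires $2p-1>\frac{N+\alpha}{N-2}$. It also requires $p>p_1$ if $\alpha\ne N-2$, and $p\ge2$ if $\alpha=N-2$.
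\end{proof}

\begin{remark}\label{Rzero}
In (V1)(a), positivity of $V$ cannot be replaced by a condition at infinity alone. Let $f(s)=s^{p-1}$ with $p<p(2)$, and suppose that $V$ vanishes on a ball. Apply \eqref{aap} with $\varphi$ supported in this ball. For a fixed large $\rho$, the number $M=\int_{B_\rho}v^p$ then satisfies $M^{(2p-2)/p}\le C\e^{2+\alpha}$. A concentrating family would have $M\ge c\e^N$. This forces $p\ge\frac{2N}{2N-\alpha-2}$, so no such family exists.
\end{remark}

\end{document}
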